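\documentclass[a4paper,10pt]{article}

\usepackage{amsmath,enumerate,amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem*{Theo}{\bf THEOREM}
\newtheorem*{TheoA}{\bf THEOREM A}
\newtheorem*{TheoB}{\bf THEOREM B}
\newtheorem*{TheoC}{\bf THEOREM C}
\newtheorem*{TheoD}{\bf THEOREM D}
\newtheorem{Lem}{\bf LEMMA}

\theoremstyle{definition}
\newtheorem*{Def}{\bf DEFINITION}

\theoremstyle{remark}
\newtheorem*{Rem}{\bf Remark}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\supp}{supp}
\newcommand{\db}{\overline{\partial}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title{\bfseries Global Potentials for Hyper-K\"ahler Metrics\\
with Torsion}
\author{Claude}
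\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We prove that every hyper-K\"ahler metric with torsion has a global HKT
  potential if the manifold is Stein, or a modification of a Stein space,
  for each of its complex structures. This follows from a necessary and
  sufficient condition on holomorphically convex manifolds with
  $H^{0,1}=0$. Neither of these two hypotheses can be omitted.
\end{abstract}

\section*{Introduction}

Three complex structures $I$, $J$, $K$ on a manifold $M$ form a hypercomplex
structure when $IJ=-JI=K$. They then span a sphere $S^2$ of complex
structures. A metric $g$ which is hermitian for all of them, with K\"ahler
forms $F_\cI=g(\cI\cdot,\cdot)$, is called hyper-K\"ahler with torsion, or
HKT, if
\begin{equation*}
  IdF_I=JdF_J=KdF_K.
\end{equation*}
Such metrics first appeared in the work of Howe and Papadopoulos \cite{HP}
on sigma models. Following Grantcharov and Poon \cite{GP}, one calls a
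function $\mu$ an \emph{HKT potential} for $g$ if
$F_I=\frac12(dd_I+d_Jd_K)\mu$.

Michelson and Strominger \cite{MS} found local potentials on $\HH^n$. Banos
and Swann \cite{BS} then proved, using the twistor description of Salamon's
complex in \cite{MCS}, that every HKT metric has a potential near every
point. Alesker and Verbitsky \cite{AV} recast this as a local
$\partial\partial_J$-lemma. We are concerned with the next question:
\emph{when is there a potential on all of $M$?}

Global potentials are known in special situations. Poon and Swann \cite{PSw}
construct one from a special homothety of the metric. On a convex domain of
$\HH^n$ the general theory of systems with constant coefficients applies. In
dimension four the problem is one elliptic equation \cite{BS}, which
Malgrange's theorem \cite{Ma} solves whenever $M$ is not compact. On compact
manifolds potentials never exist, and the global lemmas of \cite{BS} and
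\cite{GLV} serve instead to compare two metrics. The argument of \cite{BS}
also gives a global potential if $H^{0,1}_I=0$ and the Salamon class of $g$
vanishes, but this leaves a cohomology class on the twistor space to be
computed.

We give a criterion which involves only one complex structure at a time.
For each $\cI\in S^2$ an HKT metric determines a $\db$-closed $(0,2)$-form
$\Theta_\cI$, for example $\Theta_I=F_J-iF_K$. \emph{If every $(M,\cI)$ is
holomorphically convex with $H^{0,1}_\cI=0$, then $g$ has a global potential
if and only if every $\Theta_\cI$ is $\db$-exact} (Theorem~A). It follows
that \emph{if every $(M,\cI)$ is a proper modification of a Stein space, then
every HKT metric on $M$ has a global potential} (Theorem~B). No symmetry is
assumed and, in contrast to K\"ahler geometry, there is no topological
obstruction. The theorem of Banos and Swann is the case of a small ball.
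Theorem~B also covers all domains which are strictly pseudoconvex for each
complex structure, and Nakajima's quiver varieties.

One would like to have Theorem~A without holomorphic convexity, since
$H^{0,1}=0$ alone gives a potential for an exact K\"ahler form. We show that
this is false: there is an HKT metric with no global potential on a manifold
with $H^{0,1}_\cI=H^{0,2}_\cI=0$ for all $\cI$ (Theorem~D). We also prove a
converse to Theorem~B for hyper-K\"ahler manifolds (Theorem~C). It shows in
particular that not even one pair $\pm I$ may be left out of the hypothesis.

As in \cite{BS}, we work on the twistor space. The difficulty is that this
space need not be holomorphically convex over any disc in $S^2$, even when
all its fibres are Stein. Our strategy is to construct a holomorphically
convex neighbourhood of each single fibre, by deforming a Koszul complex.
Such a neighbourhood may become arbitrarily thin at infinity. It still gives
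potentials on compact subsets of $M$, and a Runge theorem for quaternionic
pluriharmonic functions with which we pass to the limit.

\section{HKT metrics and the twistor family}

Throughout, $M$ is a connected hypercomplex manifold of dimension $4n$.
Standard facts on coherent sheaves and Stein spaces are used freely; see
\cite{GR}.

\subsection{Closed forms}

We use the conventions of \cite{GP} and \cite{BS}. Thus on $k$-forms
$\cI\omega=(-1)^k\omega(\cI\cdot,\dots,\cI\cdot)$ and
$d_\cI=(-1)^k\cI d\cI$. The operators $d$, $d_I$, $d_J$, $d_K$ have square
zero and anti-commute, and hence so do
\begin{equation*}
  d_0=\tfrac12(d-id_I)=\db,\qquad
  d_1=\tfrac12(d_J-id_K)=J\partial J^{-1}.
\end{equation*}
Both are derivations of the algebra $\Lambda^{0,*}$ of forms of type $(0,*)$
for $I$. Up to sign and conjugation, $d_1$ is Verbitsky's operator
$\partial_J$ \cite{V}.

The map $g\mapsto\Theta=F_J-iF_K$ identifies the real symmetric
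hyperhermitian forms with the $(0,2)$-forms fixed by the antilinear
involution $\Theta\mapsto J\overline\Theta$. We call such $(0,2)$-forms real.

\begin{Def}
  A $(0,2)$-form $\Theta$ is \emph{closed} if $d_0\Theta=d_1\Theta=0$. A
  complex function $h$ is \emph{pluriharmonic} if $d_0d_1h=0$.
\end{Def}

The involution exchanges the two equations for $\Theta$, so closed forms are
complex linear combinations of real closed forms. By \cite{GP}, a
hyperhermitian metric is HKT exactly when $\Theta$ is closed, and $\mu$ is a
potential exactly when
\begin{equation}\label{pot}
  \Theta=2d_0d_1\mu.
\end{equation}
If $\Theta$ is real, the real part of a complex solution of \eqref{pot} is
again a solution.

Write $\cH\mu$ for the symmetric form corresponding to $2d_0d_1\mu$. It is a
positive constant multiple of $(1+I+J+K)\nabla d\mu$, where $\nabla$ is the
Obata connection (see \cite{BS}). Taking a trace, we see that pluriharmonic
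functions satisfy an elliptic equation, so their locally uniform limits are
smooth and pluriharmonic. We also see that $\cH\psi\geqslant0$ if $\psi$ is
plurisubharmonic for $I$, and that
\begin{equation}\label{convex}
  \cH(\chi\circ\rho)\geqslant\chi'(\rho)\,\cH\rho
  \quad\text{for convex $\chi$.}
\end{equation}
So if $\rho$ is an exhaustion with $\cH\rho>0$, any real closed form becomes
an HKT metric on adding $\cH(\chi\circ\rho)$, for a convex $\chi$ of
sufficiently fast growth.

\subsection{The twistor space}

For $\zeta=(\zeta_0,\zeta_1)$ in the unit sphere $S^3\subset\C^2$ put
$d_\zeta=\zeta_0d_0+\zeta_1d_1$. If $u$ is a function and $v$ a vector of
type $(0,1)$, then
\begin{equation*}
  d_\zeta u(v)=du(\zeta_0v-\zeta_1Jv)=du(qv),
\end{equation*}
where $q$ is a unit quaternion depending only on $\zeta$. The map
$[\zeta]\mapsto\cI=qIq^{-1}$ identifies $\PP^1$ with $S^2$, and pull-back by
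$q$ identifies the Dolbeault complex of $(M,\cI)$ with
$(\Lambda^{0,*},d_\zeta)$. Indeed, the two differentials are derivations of
square zero which agree on functions. Under this identification $\Theta$
corresponds to
\begin{equation*}
  \Theta_\cI=F_{qJq^{-1}}-iF_{qKq^{-1}},
\end{equation*}
which is determined by $\cI$ up to a constant of modulus one. Thus
$\Theta_\cI$ is $\db$-exact if and only if $\Theta$ is $d_\zeta$-exact.

The twistor space is the complex manifold $Z=M\times\PP^1$. The fibres of
$\pi\colon Z\to\PP^1$ are the manifolds $(M,\cI)$. In the coordinate
$t=\zeta_1/\zeta_0$ the Dolbeault operator of $Z$ is
\begin{equation*}
  \db_Z=\db_t+d\bar t\wedge\frac{\partial}{\partial\bar t},
  \qquad \db_t=d_0+td_1.
\end{equation*}
Changing the basis $(d_0,d_1)$ by an element of $SU(2)$ does not alter
$d_0d_1$, and moves any given $a\in\PP^1$ to $t=0$. We then say that the
coordinates are \emph{centred at $a$}; the new $d_0$ is the Dolbeault
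operator of $\pi^{-1}(a)$.

\subsection{An integral formula}

The next lemma is a form of the Penrose transform for $\cO(-2)$; compare
\cite{Ba}. Put
\begin{equation*}
  V=\zeta_0\frac{\partial}{\partial\bar\zeta_1}
   -\zeta_1\frac{\partial}{\partial\bar\zeta_0},\qquad
  d_\zeta^\perp=\bar\zeta_0d_1-\bar\zeta_1d_0.
\end{equation*}
Both expressions are invariant under the above changes of basis. The vector
field $V$ is tangent to $S^3$ and $\int Vu=0$ for all $u$, where $\int$
denotes the mean over $S^3$. One has
\begin{equation}\label{rel}
  [V,d_\zeta]=0,\qquad [V,d_\zeta^\perp]=-d_\zeta,\qquad
  d_\zeta d_\zeta^\perp=-d_\zeta^\perp d_\zeta=d_0d_1.
\end{equation}

\begin{Lem}\label{penrose}
  On an open subset of $M$, let $\beta$ be a $(0,1)$-form and $u$ a
  function, both depending smoothly on $\zeta\in S^3$. Let $\Theta$ and $h$
  be independent of $\zeta$.
  \begin{enumerate}[(a)]
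  \item If $d_\zeta\beta=\Theta$ and $V\beta=d_\zeta u$, then
    $\Theta=-d_0d_1\int u$.
  \item If $d_\zeta^\perp h=d_\zeta u$, then $f=h+Vu$ satisfies $d_\zeta f=0$
    and $h=\int f$.
  \end{enumerate}
\end{Lem}

\begin{proof}
  For (a), use \eqref{rel} to get
  \begin{equation*}
    d_0d_1u=-d_\zeta^\perp V\beta=-Vd_\zeta^\perp\beta-\Theta,
  \end{equation*}
  and integrate. For (b), apply $V$ to the hypothesis.
\end{proof}

\section{Neighbourhoods of twistor fibres}

In this section $X$ is a fibre of $\pi$ with $H^1(X,\cO)=0$, and the
coordinates are centred so that $X=\{t=0\}$. When $X$ is holomorphically
convex, we want to extend its Remmert reduction to a neighbourhood in $Z$.
Such extensions are classical to all finite orders in $t$ \cite{Wa}, and when
$X$ is strongly pseudoconvex \cite{R}. Here the union of the contracted
subvarieties need not be compact, and we have to prove convergence.

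\subsection{Extension of functions}

We use Kuranishi's method, in the algebraic form of \cite{GM}, together with
the following result from \cite{A}.

\begin{Theo}[Artin]
  Let $\Phi(w,v)=0$ be a finite system of convergent power series equations
  in finitely many variables. If it has a formal solution $v=\hat v(w)$ with
  $\hat v(0)=0$, then it has a convergent one with $v(0)=0$.
\end{Theo}

\begin{Lem}\label{extend}
  Let $f\colon X\to\C^N$ be holomorphic and let $A$ be a compact connected
  component of $f^{-1}(0)$. Then on some neighbourhood of $A$ in $Z$ there
  is a holomorphic map $\tilde f$ which equals $f$ where $t=0$.
\end{Lem}

\begin{proof}
  \emph{The Koszul algebra.} Choose a smoothly bounded neighbourhood
  $U\Subset X$ of $A$ with $f^{-1}(0)\cap\overline U=A$. Let $e_1,\dots,e_N$
  be odd variables of degree $-1$, put $s=4n+3$, and form from the Sobolev
  spaces the graded commutative algebra
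  \begin{equation*}
    \cC=\bigoplus_{p=0}^{2n}H^{s-p}(U,\Lambda^{0,p})\otimes
    \Lambda[e_1,\dots,e_N].
  \end{equation*}
  This is a Hilbert space whose elements are of class $C^1$. The product,
  $d_0$, $d_1$ and $\partial_j=\partial/\partial e_j$ are bounded on it. Give
  $\cC$ the differential $Q_0=d_0+\sum f_j\partial_j$.

  The cohomology of $Q_0$ is finite-dimensional. To see this, regard $\cC$ as
  the global sections of a complex of fine sheaves on $\overline U$. Away
  from $A$ put $\sigma=\sum\bar f_je_j/|f|^2$. Then $Q_0\sigma=1+d_0\sigma$
  is invertible and multiplication by $\sigma/Q_0\sigma$ is a contracting
  homotopy. On $U$ the Dolbeault lemma shows that the complex is
  quasi-isomorphic to the holomorphic Koszul complex of $f$. The cohomology
  sheaves are therefore coherent and supported on the compact set $A$, and
  the Cartan--Serre theorem gives the assertion.

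  So $Q_0$ has closed range, and orthogonal decomposition gives a projection
  $\Pi$ of finite rank and a bounded operator $h$ of degree $-1$ with
  \begin{equation*}
    1=\Pi+Q_0h+hQ_0,\qquad \Pi Q_0=Q_0\Pi=0,\qquad hQ_0h=h.
  \end{equation*}

  \emph{The equation.} Let $w=(t,z)\in\C\times\C^N$ and $u\in(\cC^0)^N$. Put
  \begin{equation*}
    \xi=f-z+u,\qquad Q=\db_t+\sum\xi_j\partial_j,\qquad
    R=Q\xi\in(\cC^1)^N.
  \end{equation*}
  Then $Q^2=\sum R_j\partial_j$, since both sides are derivations which kill
  forms and send $e_j$ to $R_j$. We wish to solve $R=0$. Explicitly,
  \begin{equation*}
    R=Q_0u+B(w,u),\qquad B(w,u)=td_1(f+u)+\sum(u_j-z_j)\partial_ju.
  \end{equation*}
  For small $w$, and small $v$ in the finite-dimensional space
  $(\Pi\cC^0)^N$, the implicit function theorem gives a unique small solution
  $u=u(w,v)$ of
  \begin{equation}\label{kur}
    u=v-hB(w,u).
  \end{equation}
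  It is holomorphic in $(w,v)$, and it is zero when $t=0$ and $v=0$. Put
  $\Phi(w,v)=\Pi B(w,u(w,v))$.

  If $\Phi(w,v)=0$, then $R=B-Q_0hB=hQ_0B=hQ_0R$. On the other hand
  $QR=Q^2\xi=\sum R_j\partial_ju$, that is,
  \begin{equation*}
    Q_0R=\sum R_j\partial_ju-td_1R-\sum(u_j-z_j)\partial_jR.
  \end{equation*}
  Hence $\|R\|\leqslant C(|w|+\|u\|)\|R\|$, and so $R=0$ when $(w,v)$ is
  small.

  \emph{A formal solution.} As $H^1(X,\cO)=0$, we can solve
  $d_0f^{(k+1)}=-d_1f^{(k)}$ successively, starting from $f^{(0)}=f$. At each
  stage the right side is $d_0$-closed because $d_0d_1=-d_1d_0$ and
  $d_1^2=0$. Then $u=\sum_{k\geqslant1}t^kf^{(k)}$ is a formal solution of
  $R=0$ which is divisible by $t$.

  We next arrange that $hu=0$. Suppose that $hu=O(|w|^m)$ with
  $m\geqslant1$. Let $u_m$ be the part of $u$ of degree $m$ in $w$ and put
  $c=-hu_m$. Let $\phi$ be the algebra automorphism of $\cC[[w]]$ which fixes
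  forms and $w$ and sends $e_j$ to $e_j+c_j$. The derivation $\phi^{-1}Q\phi$
  has square zero and has the same shape as $Q$, with $u$ replaced by
  \begin{equation*}
    u'=\phi^{-1}(u+Qc)=u+Q_0c+O(|w|^{m+1}).
  \end{equation*}
  So $u'$ is again a formal solution divisible by $t$, and
  $hu'=O(|w|^{m+1})$. In the limit we obtain such a solution $\hat u$ with
  $h\hat u=0$. It satisfies $\hat u=\Pi\hat u+hQ_0\hat u$, which is
  \eqref{kur} with $\hat v=\Pi\hat u$. Thus $\hat u=u(w,\hat v)$ and
  $\Phi(w,\hat v)=\Pi R=0$.

  \emph{Convergence.} Write $\hat v=t(v_0+\hat v')$ with $\hat v'(0)=0$ and
  apply Artin's theorem to $\Phi(w,t(v_0+v'))=0$. We obtain a solution $u(w)$
  of $R=0$ which is holomorphic in $w$ and zero at $t=0$.

  Let $\xi^0(x,t,z)$ be the component of $\xi$ of form degree zero. It is
  $C^1$, holomorphic in $(t,z)$, and equal to $f(x)-z$ at $t=0$. Near $A$ the
  equation $\xi^0=0$ therefore has a unique small solution
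  $z=\tilde f(x,t)$. This is $C^1$, holomorphic in $t$, and equal to $f$ at
  $t=0$. The component of $R=0$ of form degree one expresses $\db_t\xi^0$ as
  a combination of the $\xi^0_j$, with $1$-forms as coefficients. So
  $\db_t\xi^0$ vanishes where $\xi^0$ does. Applying $\db_t$ to
  $\xi^0(x,t,\tilde f(x,t))=0$ now gives $\db_t\tilde f=0$. Thus $\tilde f$
  is holomorphic on $Z$.
\end{proof}

\subsection{Blowing down}

For the rest of this section $X$ is also holomorphically convex. Let
$r\colon X\to Y$ be its Remmert reduction: $Y$ is Stein, $r$ is proper with
connected fibres and $r_*\cO_X=\cO_Y$. Since
$H^q(X,\cO)=H^0(Y,R^qr_*\cO)$, we have $R^1r_*\cO=0$. We need the main result
of \cite{Si}.

\begin{Theo}[Siu]
  A Stein subvariety of a complex space has a basis of Stein open
  neighbourhoods.
\end{Theo}

\begin{Lem}\label{nbhd}
  There are a neighbourhood $W$ of $X$ in $M\times\C\subset Z$ and a proper
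  holomorphic map $\varphi\colon W\to S$ onto a Stein space such that
  \begin{equation*}
    \varphi_*\cO_W=\cO_S,\qquad R^1\varphi_*\cO_W=0,
  \end{equation*}
  and such that $\varphi$ restricts to $r\colon X\to Y=\{t=0\}\subset S$.
\end{Lem}

\begin{proof}
  A fibre $A$ of $r$ is a component of the zero set of some holomorphic map
  $f\colon X\to\C^N$. With $\tilde f$ as in Lemma~\ref{extend}, the map
  $(\tilde f,t)$ is proper from an arbitrarily small neighbourhood $U_A$ of
  $A$ in $Z$ to a ball. Its Stein factorization is a proper map
  $r_A\colon U_A\to S_A$ onto a Stein space, with connected fibres and
  $r_{A*}\cO=\cO$. It contracts every compact connected analytic subset of
  $U_A$. As $f$ is constant on the connected fibres of $r$, the set
  $U_A\cap X$ is a union of fibres of $r$, and these are fibres of $r_A$.

  We glue these maps. Choose among them a family $r_i\colon U_i\to S_i$,
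  locally finite in $Z$, and open sets $S_i'\Subset S_i$ such that the sets
  $U_i'=r_i^{-1}(S_i')$ cover $X$. Put $C_i=r_i^{-1}(\overline{S_i'})$. The
  fibres of $r_i$ in $C_i$ which meet $C_j$ but are not contained in $U_j$
  form a compact set disjoint from $X$. Let $B$ be the union of these sets
  over all $i$ and $j$; it is closed. Through a point of
  $(C_i\cap C_j)\setminus B$ the fibres of $r_i$ and $r_j$ coincide, because
  each is contracted by the other map. Put
  \begin{equation*}
    W=\bigcup_iU_i'\setminus\bigcup_ir_i^{-1}\big(r_i(B\cap C_i)\big),
  \end{equation*}
  an open neighbourhood of $X$. If $x\in W\cap U_i'$, the fibre of $r_i$
  through $x$ avoids $B$. It is thus a fibre of $r_j$ whenever it meets
  $C_j$, and so it lies in $W$. These fibres partition $W$. The quotient $S$
  is Hausdorff, as they are compact and have bases of saturated
  neighbourhoods. With the direct image of $\cO_W$ it is locally isomorphic
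  to the $S_i$. So $S$ is a complex space and the quotient map $\varphi$ is
  proper.

  The function $t$ descends to $S$, and multiplication by $t$ gives an exact
  sequence of coherent sheaves
  \begin{equation*}
    \cO_S\xrightarrow{\,t\,}\cO_S\to\cO_Y\to
    R^1\varphi_*\cO\xrightarrow{\,t\,}R^1\varphi_*\cO\to R^1r_*\cO=0.
  \end{equation*}
  By Nakayama's lemma $R^1\varphi_*\cO$ vanishes near $\{t=0\}$. The subspace
  $\{t=0\}$ is therefore $Y$. Finally, use Siu's theorem to shrink $S$.
\end{proof}

By the Leray spectral sequence,
\begin{equation}\label{h1}
  H^1(\varphi^{-1}(S'),\cO)=0\quad
  \text{for every Stein open set $S'\subset S$.}
\end{equation}

\subsection{Exactness near a fibre}

\begin{Lem}\label{near}
  Let $\Theta$ be a closed form on $M$ which is $\db_t$-exact for each
  $t\in\C$, and let $L\subset M$ be compact. Then on a neighbourhood of $L$
  there are $(0,1)$-forms $\beta_t$, holomorphic in $t$ near $0$, with
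  $\db_t\beta_t=\Theta$.
\end{Lem}

\begin{proof}
  The form $\Theta$ is $\db_Z$-closed on $W$. Its class in $H^2(W,\cO)$ is a
  section $\sigma$ of the coherent sheaf $\mathcal R=R^2\varphi_*\cO$. We use
  the long exact sequence of multiplication by $t-c$, for $c\in\C$. Since
  $\Theta$ is exact on the fibre $t=c$, every germ of $\sigma$ is divisible
  by $t-c$. Since $R^1r_*\cO=0$, multiplication by $t$ is injective on
  $\mathcal R$.

  Suppose that $\sigma_y\neq0$ for some $y\in Y$, and put
  $\mathcal G=\cO_S\sigma$. No power of $t$ kills $\sigma_y$. By the
  Nullstellensatz there are then points $y_k\to y$ of $\supp\mathcal G$ at
  which $t$ takes distinct values $c_k$. Write $\sigma=(t-c_k)\sigma'$ at
  $y_k$. Nakayama's lemma shows that $\sigma'\notin\mathcal G_{y_k}$. So the
  kernel $\mathcal T_k$ of $t-c_k$ on $\mathcal R/\mathcal G$ is non-zero at
  $y_k$. The $\mathcal T_k$ have disjoint supports. Hence the increasing
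  sequence of coherent subsheaves $\mathcal T_1+\dots+\mathcal T_k$ is not
  stationary on any neighbourhood of $y$, contrary to the Noether property.

  Thus $\sigma$ vanishes near $Y$, and after shrinking $S$ by Siu's theorem
  we have $\Theta=\db_Z(\beta+b\,d\bar t)$ on $W$. The set $W$ contains the
  product of a neighbourhood of $L$ with a disc. There, on a smaller disc,
  the Cauchy transform solves $\partial b'/\partial\bar t=b$. Subtracting
  $\db_Zb'$ from the primitive, we may assume $b=0$. The equation now says
  that $\beta$ is holomorphic in $t$ and $\db_t\beta=\Theta$.
\end{proof}

\section{Global HKT potentials}

\subsection{Compact subsets}

In this subsection every $(M,\cI)$ is holomorphically convex with
$H^{0,1}_\cI=0$. ``Near $L$'' means on a neighbourhood of $L$ which is
independent of any parameters.

\begin{Lem}\label{plus}
  For each compact $L\subset M$ there is a compact $L^+\supset L$ such that
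  the following hold for every $b\in\PP^1$, in coordinates centred at $b$.
  \begin{enumerate}[(a)]
  \item Let $\gamma_t$ be $\db_t$-closed $(0,1)$-forms near $L^+$,
    holomorphic in $t$ near $0$. Then $\gamma_t=\db_tv_t$ near $L$ for small
    $t$, with $v$ smooth in all variables.
  \item A function near $L^+$ which is holomorphic for the complex structure
    $b$ is a uniform limit on $L$ of pluriharmonic functions on $M$.
  \end{enumerate}
\end{Lem}

\begin{proof}
  For each $a\in\PP^1$ let $t_a$ be a coordinate centred at $a$ and let
  $\varphi_a\colon W_a\to S_a$ be given by Lemma~\ref{nbhd}. Choose a Runge
  Stein open set $S_a'\Subset S_a$ whose preimage $W_a'$ contains
  $L\times\{a\}$, and then a disc $D_a=\{|t_a|<\varepsilon_a\}$ with
  $L\times\overline{D_a}\subset W_a'$. Finitely many $D_a$ cover $\PP^1$. Let
  $L^+$ be a compact set containing the projections to $M$ of the
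  corresponding $W_a'$. Given $b$, fix one of these $a$ with $b\in D_a$.

  (a) Let $D\subset D_a$ be a small disc about $b$. The set
  $W_a'\cap\pi^{-1}(D)$ lies between $L\times D$ and $L^+\times D$, and is
  the preimage of a Stein open subset of $S_a$. On it $\gamma$ is
  $\db_Z$-closed, hence exact by \eqref{h1}.

  (b) By \eqref{h1} and the exact sequence of multiplication by
  $t_a-t_a(b)$, the function extends holomorphically from
  $W_a'\cap\pi^{-1}(b)$ to $W_a'$. The extension descends to $S_a'$, so it is
  a uniform limit on $L\times\overline{D_a}$ of functions $G\in\cO(W_a)$.
  Expand
  \begin{equation*}
    G=\sum_{k\geqslant0}G_k(x)\,t_a^k.
  \end{equation*}
  The series converges uniformly on $L\times\{b\}$. Since $W_a$ contains the
  whole fibre over $a$, each $G_k$ is a smooth function on all of $M$. In
  coordinates centred at $a$ we have $d_0G_0=0$ and $d_0G_k=-d_1G_{k-1}$.
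  Applying $d_1$ shows that each $G_k$ is pluriharmonic.
\end{proof}

\begin{Lem}\label{compact}
  Let $L\subset M$ be compact.
  \begin{enumerate}[(a)]
  \item If a closed form $\Theta$ on $M$ is $d_\zeta$-exact for every
    $\zeta$, then \eqref{pot} has a solution near $L$.
  \item A pluriharmonic function $h$ near $(L^+)^+$ is a uniform limit on $L$
    of pluriharmonic functions on $M$.
  \end{enumerate}
\end{Lem}

\begin{proof}
  (a) Apply Lemma~\ref{near} to $L^+$ at each $a\in\PP^1$ and put
  $\beta^a=\zeta_0^{-1}\beta_t$, in coordinates centred at $a$. This is
  defined for $[\zeta]$ near $a$, and is the restriction of a holomorphic
  function of $\zeta$, homogeneous of degree $-1$. We have
  $d_\zeta\beta^a=\Theta$ and $V\beta^a=0$. Take a finite partition of unity
  $\chi_a$ on $S^3$ subordinate to the domains of the $\beta^a$, and put
  $\beta=\sum\chi_a\beta^a$. Then $d_\zeta\beta=\Theta$. Around a point
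  $\zeta^*$ of $\supp\chi_c$,
  \begin{equation*}
    V\beta=\sum_a(V\chi_a)(\beta^a-\beta^c),
  \end{equation*}
  the sum being over those $a$ with $\zeta^*\in\supp\chi_a$. In coordinates
  centred at $[\zeta^*]$ each $\zeta_0(\beta^a-\beta^c)$ is holomorphic in
  $t$ and $\db_t$-closed. By Lemma~\ref{plus}(a) we can therefore solve
  $V\beta=d_\zeta u$ near $L$, locally in $\zeta$. A second partition of
  unity gives a solution for all $\zeta\in S^3$, and Lemma~\ref{penrose}(a)
  applies.

  (b) In any centred coordinates
  \begin{equation*}
    \zeta_0\,d_\zeta^\perp h=d_1h-\bar\zeta_1\,d_\zeta h,
  \end{equation*}
  and $d_1h$ is $\db_t$-closed for all $t$. So Lemma~\ref{plus}(a) and a
  partition of unity give $d_\zeta^\perp h=d_\zeta u$ near $L^+$. By
  Lemma~\ref{penrose}(b), $h$ is there the mean of a smooth family of
  functions, each holomorphic for one of the complex structures. Approximate
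  the mean by Riemann sums and apply Lemma~\ref{plus}(b) to each term.
\end{proof}

\subsection{The criterion}

\begin{TheoA}
  Let $M$ be a hypercomplex manifold such that, for every $\cI\in S^2$, the
  complex manifold $(M,\cI)$ is holomorphically convex and $H^{0,1}_\cI=0$.
  Then an HKT metric on $M$ admits a global HKT potential if and only if
  $\Theta_\cI$ is $\db$-exact on $(M,\cI)$ for every $\cI\in S^2$.
\end{TheoA}

\begin{proof}
  If $\mu$ is a potential, then $\Theta=2d_\zeta d_\zeta^\perp\mu$ by
  \eqref{rel}, so the condition is necessary.

  Conversely, exhaust $M$ by compact sets $L_j$ with $(L_j^+)^+$ in the
  interior of $L_{j+1}$. Lemma~\ref{compact}(a) gives solutions $\mu_j$ of
  \eqref{pot} near $L_j$. The difference $\mu_{j+2}-\mu_{j+1}$ is
  pluriharmonic near $L_{j+1}$. By Lemma~\ref{compact}(b) we may inductively
  subtract from $\mu_{j+2}$ a pluriharmonic function on $M$ so that
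  $|\mu_{j+2}-\mu_{j+1}|\leqslant2^{-j}$ on $L_j$. The $\mu_j$ then converge
  locally uniformly to a function $\mu$, and $\mu-\mu_j$ is smooth and
  pluriharmonic in the interior of $L_j$. The real part of $\mu$ is a global
  potential.
\end{proof}

\begin{Rem}
  Positivity of the metric was not used, so the theorem holds for all closed
  forms. The hypothesis $H^{0,1}_\cI=0$ cannot be omitted. A quaternionic
  Hopf surface is HKT and has $H^{0,2}_\cI=0$ for all $\cI$. Being compact,
  it is holomorphically convex and has no global potential.
\end{Rem}

\subsection{Modifications of Stein spaces}

A complex manifold is a \emph{modification of a Stein space} if it has a
proper bimeromorphic holomorphic map onto a Stein space. Such a manifold is
holomorphically convex. In the hypercomplex case the remaining conditions of
Theorem~A follow from the relative Kawamata--Viehweg theorem, in the analytic
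version of \cite{Ny}; see also \cite[Theorem~5.1]{F}.

\begin{Theo}[Kawamata, Viehweg, Nakayama]
  Let $p\colon X'\to Y$ be a projective bimeromorphic morphism from a complex
  manifold to a complex variety. If a line bundle $\mathcal N$ has
  non-negative degree on all curves contracted by $p$, then
  $R^qp_*(K_{X'}\otimes\mathcal N)=0$ for $q>0$.
\end{Theo}

\begin{TheoB}
  Let $M$ be a hypercomplex manifold such that every $(M,\cI)$ is Stein, or
  more generally a modification of a Stein space. Then every HKT metric on
  $M$ admits a global HKT potential.
\end{TheoB}

\begin{proof}
  Let $r\colon X=(M,\cI)\to Y$ be the modification. The canonical bundle
  $K_X$ has the nowhere zero smooth section $\overline{\Theta_\cI}^{\,n}$, so
  it has degree zero on every compact curve. By Hironaka's Chow lemma
  \cite{Hi} there is, locally over $Y$, a projective bimeromorphic morphism
  $p\colon X'\to X$ from a manifold such that $r\circ p$ is projective. The
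  vanishing theorem applies to $\mathcal N=p^*K_X^{-1}$ for both $p$ and
  $r\circ p$. Since $p_*(K_{X'}\otimes\mathcal N)=\cO_X$, the Leray spectral
  sequence gives $R^qr_*\cO_X=0$ for $q>0$. Hence $H^{0,q}_\cI=0$ for $q>0$,
  and Theorem~A applies.
\end{proof}

\begin{Rem}
  By Grauert's theorem \cite{Gr}, this covers any relatively compact domain
  in a hypercomplex manifold whose boundary is strictly pseudoconvex for each
  $\cI$. No condition is needed in the interior. A small coordinate ball is
  such a domain, so the local theorem of \cite{BS} is included. Further
  examples are the quiver varieties with generic parameters, such as
  $T^*\C\PP^n$ and the Hilbert schemes of points of $\C^2$. In each complex
  structure these are resolutions of affine varieties (see \cite{Nj} and
  \cite{BL}). The conclusion holds for all HKT metrics on these spaces, with
  no condition at infinity.
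\end{Rem}

\section{The role of the hypotheses}

\subsection{The hyper-K\"ahler case}

If $(M,\cI)$ is holomorphically convex, let $m(\cI)$ be the dimension of a
general fibre of its Remmert reduction. The hypothesis of Theorem~B says that
$m(\cI)=0$ for all $\cI$.

\begin{TheoC}
  Let $M$ be a hyper-K\"ahler manifold which is holomorphically convex for
  every $\cI$. If every HKT metric on $M$ has a global potential, then
  $m(\cI)\leqslant1$ for all $\cI$. Every HKT metric on $M\times M$ has a
  global potential if and only if every $(M,\cI)$ is a modification of a
  Stein space.
\end{TheoC}

\begin{proof}
  Passing to $M\times M$ doubles $m(\cI)$, so the second assertion follows
  from the first and Theorem~B. For the first we may take $\cI=I$. Let $g$ be
  the hyper-K\"ahler metric and $\Theta$ its form. Adding to a potential of
  $g$ a plurisubharmonic exhaustion of $(M,I)$ of fast growth gives an
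  exhaustion $\rho$ with $\cH\rho>0$. By \eqref{convex} and the hypothesis,
  every closed form then has a potential, and so is $\db$-exact.

  Suppose that a general fibre $A$ has dimension $m\geqslant2$. It is a
  compact K\"ahler manifold, and its conormal bundle is trivialized by
  differentials of holomorphic functions on $M$. The form $\Theta|_A$ is
  antiholomorphic and $\db$-exact, hence zero. So $A$ is isotropic for the
  holomorphic symplectic form $\overline\Theta$. For holomorphic $f$, let
  $v_f$ be the holomorphic vector field with
  \begin{equation*}
    df=\tfrac12\overline\Theta(v_f,\cdot)=g(Jv_f,\cdot).
  \end{equation*}
  Along $A$ such fields trivialize the symplectic orthogonal of $TA$, which
  contains $TA$. By adjunction $\det TA$ is trivial, so the resulting map
  from $A$ to a Grassmannian is constant. Thus $TA$ has a frame
  $v_{f_1},\dots,v_{f_m}$. Let $\sigma$ be the dual holomorphic volume form
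  on $A$.

  The forms $\alpha_j=d_1f_j=-g(v_{f_j},\cdot)$ are killed by $d_0$ and
  $d_1$. So $\alpha_1\wedge\alpha_2$ is closed and therefore $\db$-exact.
  Then $\alpha=\alpha_1\wedge\dots\wedge\alpha_m$ is $\db$-exact, and
  $\int_A\sigma\wedge\alpha=0$. But
  $\alpha|_A=\pm\det\big(g(v_{f_j},\overline{v_{f_k}})\big)\,\overline\sigma$
  and the determinant is positive, a contradiction.
\end{proof}

\begin{Rem}
  Let $M=\HH^2/\Lambda$ with $\Lambda$ a lattice in $\C^2\subset\HH^2$. For
  $\cI\neq\pm I$ this is the Stein manifold $(\C^*)^4$, while $(M,I)$ is the
  product of a torus with $\C^2$ and $m(I)=2$. So Theorem~B fails if one pair
  of complex structures is exempted, even when that pair is holomorphically
  convex.
\end{Rem}

\subsection{Dolbeault cohomology is not enough}

Our counterexample rests on small divisors. Their effect on the Dolbeault
cohomology of toroidal groups was found by Vogt \cite{Vo} and Kazama
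\cite{Ka}. We arrange that each complex structure is Diophantine, but not
uniformly so over $S^2$.

Let $\omega=e^{2\pi i/5}$ and let $E$ be $\C\oplus\C$, regarded as Euclidean
$\R^4$. Let $G$ be the dihedral group generated by
$(z_1,z_2)\mapsto(\omega z_1,\omega^2z_2)$ and complex conjugation. Then $E$
is a sum of two inequivalent absolutely irreducible representations, so
neither $E$ nor $\Lambda^2E$ has a non-zero invariant vector. For
$\lambda=(\lambda_1,\dots,\lambda_4)\in\R^3\otimes E$ and $a\in\R^3$, the
product $a\times\lambda$ is taken componentwise.

\begin{Lem}\label{lattice}
  There is a $G$-invariant lattice $\Gamma\subset\R^3\otimes E$ with the
  following properties.
  \begin{enumerate}[(a)]
  \item For each unit vector $a$ there is $c_a>0$ with
    $|a\times\lambda|\geqslant c_a|\lambda|^{-43}$ for all non-zero
    $\lambda\in\Gamma$.
  \item There are unit vectors $a_k$ and non-zero $\lambda^k\in\Gamma$ with
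    $|\lambda^{k+1}|\geqslant|\lambda^k|+1$ and
    $|a_k\times\lambda^k|\leqslant\exp(-|\lambda^k|^3)$.
  \end{enumerate}
\end{Lem}

\begin{proof}
  Let $\tau$ be the automorphism $\omega\mapsto\omega^2$ of
  $\mathbb Q(\omega)$. Then
  \begin{equation*}
    \mathcal L=\{(\ell,\ell^\tau):\ell\in\Z[\omega]^3\}
  \end{equation*}
  is a $G$-invariant lattice in $\R^3\otimes E=\C^3\oplus\C^3$. The algebra
  $\mathcal M=M_3(\R)\times M_3(\R)$ acts on this space and commutes with
  $G$. The pairs $(B,B^\tau)$ with $B\in M_3(\Z[\omega+\bar\omega])$ form a
  lattice $\mathcal M_\Z$ in $\mathcal M$, and they map $\mathcal L$ into
  itself. Let $T$ be the unipotent $3\times3$ Jordan block, with eigenvector
  $e=(1,0,0)$, and put $P_0=(1,T)\in\mathcal M$. We claim that
  \begin{equation}\label{liou}
    |a\times\lambda|\geqslant c\,|a\times e|\,|\lambda|^{-3}
    \quad\text{for $|a|=1$ and $0\neq\lambda\in P_0\mathcal L$.}
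  \end{equation}
  Write $\lambda=(\ell,T\ell^\tau)$. If $\ell\times T\ell^\tau$ has a
  non-zero component $\nu\in\Z[\omega]$, then $|\nu\nu^\tau|\geqslant1$,
  while $|\nu^\tau|\leqslant C|\lambda|^2$ and
  $|\nu|\leqslant C|\lambda|\,|a\times\lambda|$. This gives \eqref{liou}.
  Otherwise the semilinear map $\ell\mapsto T\ell^\tau$ preserves the line of
  $\ell$. So does its fourth power $T^4$, and hence $\ell$ is a multiple of
  $e$. Then $|a\times\lambda|=|a\times e|\,|\lambda|$, and \eqref{liou} again
  holds.

  Let $R_k$ be the rotation of $\R^3$ through the angle $1/k$ about a fixed
  axis orthogonal to $e$, and put $a_k=R_ke$. Choose integers $H_k$ with
  $H_1$ large and $H_{k+1}\geqslant\exp(H_k^{34})$. Inductively choose
  $B_k\in\mathcal M_\Z$ so that
  \begin{equation*}
    P_k=H_k^{-1}R_kP_0B_k\quad\text{satisfies}\quad
    |P_k-P_{k-1}|\leqslant C/H_k.
  \end{equation*}
  The $P_k$ stay in a compact set of invertible elements. They converge to
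  some $P$, with $|P-P_k|\leqslant2C/H_{k+1}$. Put $\Gamma=P\mathcal L$.

  (a) Fix $a$. For large $k$ we have $|a\times a_k|\geqslant1/(2k)$. Let
  $0\neq m\in\mathcal L$ and apply \eqref{liou} to $R_k^{-1}a$ and
  $P_0B_km$. This gives
  \begin{equation*}
    |a\times P_km|\geqslant c\,|a\times a_k|\,H_k^{-4}|m|^{-3}
    \geqslant2H_k^{-5}|m|^{-3}
  \end{equation*}
  for $k\geqslant k(a)$, where $k(a)$ is independent of $m$. If $k(a)$ is
  large enough and also $H_{k+1}\geqslant|m|^8$, then
  $|Pm-P_km|\leqslant H_k^{-5}|m|^{-3}$, so that
  $|a\times Pm|\geqslant H_k^{-5}|m|^{-3}$. The least such $k\geqslant k(a)$
  has $H_k\leqslant\max(H_{k(a)},|m|^8)$, and (a) follows.

  (b) The index $\nu_k$ of $B_k\mathcal L$ in $\mathcal L$ is comparable to
  $H_k^{12}$. So $m_k=\nu_kB_k^{-1}(e,e)$ lies in $\mathcal L$ and has length
  comparable to $H_k^{11}$. Moreover $a_k\times P_km_k=0$. Hence
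  $\lambda^k=Pm_k$ satisfies
  $|a_k\times\lambda^k|\leqslant CH_k^{11}/H_{k+1}$. This gives (b) once
  finitely many terms are discarded.
\end{proof}

\begin{TheoD}
  There is a hypercomplex manifold of dimension $16$ with
  $H^{0,1}_\cI=H^{0,2}_\cI=0$ for every $\cI\in S^2$ which carries an HKT
  metric with no global potential.
\end{TheoD}

\begin{proof}
  Write the points of $\HH^4=\HH\otimes E$ as $(y,x)$, with real part
  $y\in E$ and imaginary part $x\in\R^3\otimes E$. The complex structures are
  the left multiplications by unit vectors $a\in\R^3$. Let $\Lambda$ be the
  lattice of those $x$ with $\lambda\cdot x\in2\pi\Z$ for all
  $\lambda\in\Gamma$, and put $\widetilde M=\HH^4/\Lambda=E\times T^{12}$.
  The group $G$ acts on $\widetilde M$ preserving the hypercomplex structure.
  Let $\Sigma$ be the set of points with non-trivial stabilizer and put
  \begin{equation*}
    M=(\widetilde M\setminus\Sigma)/G.
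  \end{equation*}

  \emph{The cohomology.} Fix $a$ and expand forms on $\widetilde M$ in the
  Fourier modes $e^{i\lambda\cdot x}$, $\lambda\in\Gamma$. The subspace
  $a^\perp\otimes E$ is complex. For $\lambda\neq0$ its complexification
  contains a unit vector $v$ of type $(0,1)$ with
  $|\lambda\cdot v|\geqslant\frac12|a\times\lambda|$. On the mode $\lambda$
  we have $\db\iota_v+\iota_v\db=i\lambda\cdot v$. By
  Lemma~\ref{lattice}(a) the homotopies $\iota_v/(i\lambda\cdot v)$ grow at
  most polynomially in $\lambda$, so they can be summed on smooth forms. The
  cohomology is thus computed by forms whose coefficients depend only on $y$.
  These make up the de Rham complex of $E$, tensored with the constant
  $(0,*)$-forms on $a^\perp\otimes E$. So
  $H^{0,q}(\widetilde M)\cong\Lambda^qE\otimes\C$ as a representation of $G$.

  Each $\gamma\neq1$ in $G$ fixes a subspace of $E$ of dimension at most two,
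  so $\Sigma$ is analytic of complex codimension at least four. By Scheja's
  theorem \cite{Sc}, removing an analytic set of codimension at least $q+2$
  from a complex manifold does not change $H^q(\cO)$. Hence
  $H^{0,q}(M)=(\Lambda^qE\otimes\C)^G=0$ for $q=1,2$.

  \emph{The metric.} With $\lambda^k$ and $a_k$ as in
  Lemma~\ref{lattice}(b), put
  \begin{equation*}
    u_k=\exp\big(|\lambda^k|^2+\xi_k\big),\qquad
    \xi_k=\sum_{j=1}^4\big((a_k\cdot\lambda^k_j)\,y_j
    +i\lambda^k_j\cdot x_j\big).
  \end{equation*}
  Then $\cH u_k$ is a constant multiple of
  $u_k\,(1+I+J+K)(\xi_k\otimes\xi_k)$. The operator $1+I+J+K$ kills the
  square of a linear form which is holomorphic for some complex structure.
  The functions $y_j+ia_k\cdot x_j$ are holomorphic for $a_k$, so $\xi_k$ is
  within $|a_k\times\lambda^k|$ of such a form. Therefore
  \begin{equation*}
    |\cH u_k|\leqslant C|\lambda^k|
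    \exp\big(|\lambda^k|^2+|\lambda^k|\,|y|-|\lambda^k|^3\big),
  \end{equation*}
  and each derivative costs a factor $C|\lambda^k|$. Put
  $v_k=\sum_{\gamma\in G}\re(u_k\circ\gamma)$. The series $\sum\cH v_k$
  converges locally uniformly with all derivatives, and corresponds to a real
  closed form. By \eqref{convex}, for suitable $\chi$
  \begin{equation*}
    g=\cH\big(\chi(|y|^2)\big)+\sum_k\cH v_k
  \end{equation*}
  is a $G$-invariant HKT metric on $\widetilde M$. It descends to $M$.

  \emph{There is no potential.} First, a pluriharmonic function
  $h=\phi(y)e^{i\lambda\cdot x}$ with $0\neq\lambda\in\Gamma$ must vanish.
  Indeed, by Lemma~\ref{lattice}(a) some $p=\lambda_j\times\lambda_l$ is
  non-zero. Let $\partial^j_q$ be the derivative in the direction $q\in\HH$
  of the $j$th factor of $\HH^4$. Letting $q$ run over the standard basis of
  $\HH$, one component of $\cH h$ is a positive multiple of
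  \begin{equation*}
    \sum_q\partial^j_q\partial^l_{qp}h
    =i(\lambda_l\cdot p)\frac{\partial h}{\partial y_j}
    -i(\lambda_j\cdot p)\frac{\partial h}{\partial y_l}
    +\big((\lambda_j\times\lambda_l)\cdot p\big)h=|p|^2h.
  \end{equation*}

  Now suppose that $g$ has a potential on $M$, and lift it to a function
  $\mu$ on $\widetilde M\setminus\Sigma$. This set contains $U\times T^{12}$
  for some ball $U\subset E$. As $\cH$ commutes with translations and the
  $|\lambda^k|$ are distinct, the mode $\lambda^k$ of $\mu-v_k$ is
  pluriharmonic there, hence zero. All contributions to the coefficient of
  $e^{i\lambda^k\cdot x}$ in $v_k$ are positive. So for $y\in U$ the
  corresponding Fourier coefficient of $\mu(y,\cdot)$ is at least
  $\frac12\exp(|\lambda^k|^2-|\lambda^k|\,|y|)$. This tends to infinity,
  which is impossible for a continuous function on a torus.
\end{proof}

\begin{Rem}
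  Two cases are not settled here. In Theorem~C we do not know whether
  $m(\cI)\leqslant1$ is sufficient on $M$ itself when $n\geqslant2$. Nor do
  we know whether the vanishing of $H^{0,q}_\cI$ for all $q\geqslant1$ and
  all $\cI$ gives global potentials without holomorphic convexity.
\end{Rem}

\end{document}
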